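\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ph}{\mathcal{P}[H]}
\newcommand{\pl}{\mathcal{P}[L]}
\DeclareMathOperator{\Cov}{Cov}

\title{Crowdsourced Judgement Elicitation:\\ A Short Proof of the Dasgupta--Ghosh Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A requester who buys binary judgements from a crowd usually sees neither the right answers nor the effort spent on finding them. Dasgupta and Ghosh gave a mechanism for this setting in which working hard and reporting honestly is an equilibrium, and is the best-paid equilibrium for every agent. Their theorem allows unequal abilities, mixed strategies, and strategies that vary from task to task.

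We derive the theorem, in this generality, from one formula for the expected reward. Every function of a bit is affine, so an agent's effort, reporting rule and randomization on a task can be summarized by a mean and a \emph{slope} in $[-1,1]$. The means cancel, and what remains is the truthful reward multiplied by two slopes. The argument needs no reduction to pure or task-independent strategies, no reshuffling of tasks, and no information inequality. It also gives the exact scale of payment at which effort becomes worthwhile.
\end{abstract}

\section{Introduction}
\label{s-intro}
When images are labeled by paid workers, or homework is graded by fellow students, one person's answer can often be checked only against another's. Paying for agreement invites an obvious shortcut: everyone gives the same answer to every question and nobody looks at the tasks. Dasgupta and Ghosh~\cite{DG} made this shortcut worthless. Their mechanism $\M$ pays an agent for agreeing with a peer on a shared task, and charges her for agreeing with that peer across unrelated tasks.

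The mechanism takes one line to define, but its guarantee ranges over many strategies. An agent may work on some tasks and guess on others, distort what she sees, and randomize all of these choices, and so may her peers. The original analysis handles this by examining deviations one kind at a time and by expanding products of strategy matrices. Later proofs~\cite{SAFP,KS} are much shorter, and work either by first shrinking the strategy space or by appealing to information theory. Can the reward of an arbitrary strategy simply be written down, in a form that makes the theorem evident?

\medskip
\noindent{\bf Our Contributions.} We give such a formula (Lemma~\ref{l-reward}) and read off from it both parts of the main result of~\cite{DG}, each under its original hypotheses.\footnote{Results of~\cite{DG} are numbered as in the arXiv version.}
\begin{enumerate}
\item[(i)] Full effort with truthful reporting is a Nash equilibrium (Theorem~\ref{t-eqbm} here, Theorem~6 there). The proof also finds the least payment scale for which this holds.
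\item[(ii)] When tasks are apriori equivalent, no other equilibrium gives any agent a larger reward (Theorem~\ref{t-max} here, Theorem~7 there). From the same payment scale onwards, this remains true after effort costs are subtracted.
\end{enumerate}
The elimination of low-effort equilibria by trusted agents follows as well (Theorem~\ref{t-trusted}). We use only elementary properties of expectation and covariance, and no result from the literature.

The proof rests on the identity $f(x)=f(0)+(f(1)-f(0))x$, valid for any function of a bit $x$. However an agent behaves, the most she can do to her evaluation, on average, is shift it and multiply it by a number $a\in[-1,1]$. The mechanism pays a covariance, which ignores the shift. Two agents with multipliers $a$ and $a'$ therefore earn $aa'$ times the truthful reward, and the theorem is the inequality $aa'\le 1$.

\subsection{Related Work}
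\label{s-relwork}
The simplest earlier proof we know is that of Shnayder, Agarwal, Frongillo and Parkes~\cite{SAFP}. It has three steps. Task-dependent strategies are replaced by a single strategy, by averaging over a uniformly random reordering of the tasks. Mixed strategies are replaced by deterministic ones, by convexity. The payment is then a sum of entries of the matrix $\Delta$ (the joint signal distribution minus the product of its marginals), and is bounded using the signs of those entries. This last step is very short, and unlike our argument it extends beyond binary signals. The first step, however, uses a random task order, which Theorem~6 of~\cite{DG} does not assume. To recover that theorem as stated one must still treat unshuffled assignments, and derive the signs of $\Delta$ from the proficiency model. Our proof omits both reductions, and the one covariance computation that would establish those signs already evaluates every strategy.

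Kong and Schoenebeck~\cite{KS} give a second proof. They relate the payment to the mutual information defined by total variation distance, and apply the data processing inequality for that quantity. This places $\M$ in a general theory. Since we compute the payment exactly, we need neither the comparison nor the inequality.

The ingredients of our proof have appeared before. Dasgupta and Ghosh themselves write the reward as twice a covariance in proving their Theorem~7, and obtain a product formula for mixtures of truthtelling and coin tossing in their Lemma~8. The exchange of sums in our Theorem~\ref{t-eqbm} is also theirs. Parisi, Strino, Nadler and Kluger~\cite[Lemma~1]{PSNK} show that the covariance of two conditionally independent binary classifiers factors into a product. In peer prediction, this multiplicativity underlies Kong's determinant mechanism~\cite{Kong}, and Liu and Guo~\cite[Lemma~2]{LG} show that binary label noise rescales an agreement-minus-penalty score by a constant. These three papers work with independent, identically distributed tasks and responses. What we add is to absorb effort and arbitrary mixing into the factor, and to keep the exact remainder caused by task-dependent play, so that a single formula proves both theorems.

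\section{Model}
\label{s-model}
We use the model of~\cite{DG}, with its independence assumptions written out.

\emph{Tasks.} Each task $j$ has a hidden type $\bar X_j\in\{0,1\}$, where $1$ stands for $H$ (high) and $0$ for $L$ (low). Types are independent, and take these values with probabilities $\ph>0$ and $\pl>0$. We write $\bar X$ for the vector of all types.

\emph{Agents.} Agent $i$ holds a set $J(i)$ of $D$ tasks. On task $j\in J(i)$ she chooses an effort $e_{ij}\in\{0,1\}$, at cost $c_{ij}e_{ij}$ with $c_{ij}\ge0$. She then obtains an evaluation $\hat X_{ij}\in\{0,1\}$ and submits a report $X_{ij}\in\{0,1\}$.

\emph{Proficiency.} Given the types and the agents' choices, evaluations are independent. The evaluation $\hat X_{ij}$ equals $\bar X_j$ with probability $1/2$ if $e_{ij}=0$, and with probability $p_i$ if $e_{ij}=1$. As in both theorems of~\cite{DG}, we assume $p_i>1/2$ for every $i$.

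\emph{Strategies.} A pure strategy lists a pair $(e_{ij},f_{ij})$ for each $j\in J(i)$, where $f_{ij}:\{0,1\}\to\{0,1\}$ determines the report $X_{ij}=f_{ij}(\hat X_{ij})$. A mixed strategy draws the whole list at random, independently of the types and of other agents. The draw may be correlated across an agent's tasks. Randomized reporting is included, since the coins can be tossed in advance. We write $(1,X)$ for full effort with $f_{ij}(x)=x$, and $[(1,X)]$ for playing this on every task. To \emph{invert} is to use $f_{ij}(x)=1-x$.

\section{Mechanism}
\label{s-mech}
The mechanism has a parameter $d$ with $1\le d\le D-1$. It measures the agreement of two numbers $x,y\in[0,1]$ by
\[
A(x,y)=xy+(1-x)(1-y)=(2y-1)x+1-y .
\]

\begin{definition}[Assignment]
An assignment specifies, for each agent $i$ and task $j\in J(i)$, a reference rater $r_j(i)\ne i$ who also holds $j$, and two disjoint sets $S_{ij}\subseteq J(i)\setminus\{j\}$ and $S'_{ij}\subseteq J(r_j(i))\setminus\{j\}$ of $d$ tasks each. We put $T_{ik}=\{j\in J(i): k\in S_{ij}\}$.
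\end{definition}

The assignment may be random, in which case it is independent of types, strategies and evaluations.\footnote{The task sets may be random too, as in~\cite[\S5]{DG}, with each agent seeing only her own. The proofs are unchanged if everything concerning agent $i$ is read conditionally on $J(i)$, and the other task sets are counted as part of the assignment.}

\begin{definition}[Mechanism $\M_d$~\cite{DG}]
With $r=r_j(i)$, the reward to agent $i$ for task $j$ is
\[
R_{ij}=A(X_{ij},X_{rj})-A\Big(\frac1d\sum_{k\in S_{ij}}X_{ik},\ \frac1d\sum_{l\in S'_{ij}}X_{rl}\Big).
\]
She is paid $\beta R_i$, where $R_i=\sum_{j\in J(i)}R_{ij}$ and $\beta\ge0$ is a scale factor.
\end{definition}

An agent's \emph{utility} is her expected payment minus her expected cost. A profile is an \emph{equilibrium} if no agent can raise her utility by changing her own strategy.

\section{Analyzing $\M$}
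\label{s-eq}

\subsection{Preliminaries}
\emph{Means and slopes.} For any strategy of agent $i$, pure or mixed, define her mean, slope and expected effort on task $j$ by
\[
\mu_{ij}=E[X_{ij}],\qquad a_{ij}=E\big[e_{ij}\,(f_{ij}(1)-f_{ij}(0))\big],\qquad \bar e_{ij}=E[e_{ij}].
\]
Then $|a_{ij}|\le\bar e_{ij}\le1$. Moreover, $a_{ij}=1$ exactly when she always plays $(1,X)$ on $j$, and $a_{ij}=-1$ exactly when she always works and inverts.

\medskip
\noindent{\bf Cost of effort.} Put
\[
\gamma_{ir}=2\ph\pl(2p_i-1)(2p_r-1)>0,\qquad g_{ij}=E[\gamma_{i\,r_j(i)}],\qquad \beta^*=\max_{i,j}\frac{c_{ij}}{g_{ij}} .
\]
We will see that $g_{ij}$ is the expected reward for task $j$ when everyone plays $[(1,X)]$. Costs enter both main theorems through the following observation. If $\beta\ge\beta^*$, then in any profile with $E[R_i]\le\sum_j\bar e_{ij}g_{ij}$, the utility of agent $i$ is at most
\begin{equation}
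\label{e-cost}
\sum_j\bar e_{ij}(\beta g_{ij}-c_{ij})\ \le\ \sum_j(\beta g_{ij}-c_{ij}).
\end{equation}

\subsection{Equilibrium analysis}
We begin with the formula for the reward. It places no restriction on the strategy of agent $i$.

\begin{lemma}
\label{l-reward}
Fix the assignment, and suppose that $r=r_j(i)$ has the same mean $\mu_r$ on all of her tasks. Then
\begin{equation}
\label{e-reward}
E[R_{ij}]=\gamma_{ir}\,a_{ij}\,a_{rj}+(2\mu_r-1)\Big(\mu_{ij}-\frac1d\sum_{k\in S_{ij}}\mu_{ik}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Under a pure strategy, changing $\bar X_k$ from $0$ to $1$ changes the mean of $\hat X_{ik}$ by $e_{ik}(2p_i-1)$, and so changes the mean of $X_{ik}$ by $f_{ik}(1)-f_{ik}(0)$ times as much. Averaging over the strategy,
\[
E[X_{ik}\mid\bar X]=\text{constant}+a_{ik}(2p_i-1)\bar X_k ,
\]
and likewise for $r$. The two agents' reports are independent given $\bar X$, so
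\[
2\Cov(X_{ik},X_{rl})=2a_{ik}a_{rl}(2p_i-1)(2p_r-1)\Cov(\bar X_k,\bar X_l),
\]
which is $\gamma_{ir}a_{ik}a_{rk}$ if $k=l$ and $0$ otherwise. Now apply $E[A(U,V)]=2\Cov(U,V)+A(E[U],E[V])$ to the two terms of $R_{ij}$. Since $S_{ij}$ and $S'_{ij}$ are disjoint,
\[
E[R_{ij}]=\gamma_{ir}a_{ij}a_{rj}+A(\mu_{ij},\mu_r)-A\Big(\frac1d\sum_{k\in S_{ij}}\mu_{ik},\ \mu_r\Big).
\]
This is~\eqref{e-reward}, because $A(x,\mu_r)=(2\mu_r-1)x+1-\mu_r$.
\end{proof}

We call the second term of~\eqref{e-reward} the \emph{remainder}. The hypotheses of the two theorems serve only to remove it. In the first theorem they ask that each report be used in equally many penalty terms, and that it meet equally able reference raters there and in its agreement term, on average. The remainders then cancel in the sum over tasks.

\begin{theorem}
\label{t-eqbm}
Suppose that for every agent $i$ and every $k\in J(i)$,
\[
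\text{(i)}\ \ |T_{ik}|=d,\qquad\qquad \text{(ii)}\ \ E[p_{r_k(i)}]=E\Big[\frac1d\sum_{j\in T_{ik}}p_{r_j(i)}\Big].
\]
If all other agents play $[(1,X)]$, then $[(1,X)]$ is the unique strategy that maximizes the expected reward of agent $i$. The profile $[(1,X)]$ is an equilibrium of $\M_d$ if and only if $\beta\ge\beta^*$.
\end{theorem}

\begin{proof}
An agent $r$ who plays $[(1,X)]$ has slope $1$ and mean $\mu_r=p_r\ph+(1-p_r)\pl$ on every task. Write $w_j=2\mu_{r_j(i)}-1$. The remainders of agent $i$ add up to
\[
\sum_{k\in J(i)}\mu_{ik}\Big(w_k-\frac1d\sum_{j\in T_{ik}}w_j\Big).
\]
Since $w_j$ is a fixed affine function of $p_{r_j(i)}$, conditions (i) and (ii) give each bracket mean zero over the assignment. The numbers $\mu_{ik}$ and $a_{ik}$ do not depend on the assignment, so
\[
E[R_i]=\sum_j g_{ij}\,a_{ij}.
\]
This is largest exactly when every $a_{ij}=1$. If $\beta\ge\beta^*$, then $a_{ij}\le\bar e_{ij}$ and~\eqref{e-cost} show that $[(1,X)]$ maximizes utility too. If $\beta g_{ij}<c_{ij}$ for some $i,j$, then $i$ gains by dropping her effort on $j$.
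\end{proof}

\noindent{\bf Other equilibria.} To compare equilibria, \cite{DG} assumes that agents treat their tasks alike before working on them. We need only the consequence of this that is used there, and take it as the definition: tasks are \emph{apriori equivalent} in a profile if $\mu_{ij}=\mu_{ik}$ for every agent $i$ and all $j,k\in J(i)$. An agent may, for instance, shirk on one uniformly chosen task and play $(1,X)$ on the rest. Under this hypothesis each remainder vanishes separately.

\begin{theorem}
\label{t-max}
Among all profiles in which tasks are apriori equivalent, and in particular among all such equilibria, $[(1,X)]$ gives every agent the maximum expected reward. If $\beta\ge\beta^*$, it also gives every agent the maximum utility.
\end{theorem}

\begin{proof}
The remainder in~\eqref{e-reward} is zero. Averaging over the assignment,
\begin{equation}
\label{e-product}
E[R_i]=\sum_j a_{ij}\,E\big[\gamma_{i\,r_j(i)}\,a_{r_j(i)j}\big]\ \le\ \sum_j\bar e_{ij}\,g_{ij}\ \le\ \sum_j g_{ij},
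\end{equation}
with equality when everyone plays $[(1,X)]$. The claim about utility follows from~\eqref{e-cost}.
\end{proof}

This completes the proof of the main result of~\cite{DG}. The cases of equality are visible in~\eqref{e-product}: agent $i$ earns the truthful reward exactly when, on each of her tasks, she and all her possible reference raters share the slope $1$ or share the slope $-1$.

Apriori equivalence cannot be dropped. Arrange four tasks in a cycle, give each adjacent pair to one agent, and take $d=1$. Suppose that nobody works, and that the reports on tasks $1,2,3,4$ are always $H,H,L,L$. The penalty for task $j$ compares the reports on its two neighbors, which differ. Hence every $R_{ij}$ takes its largest possible value $1$ at no cost, so the profile is an equilibrium, whereas $g_{ij}\le1/2$. This is coordination on a cheap signal in the sense of Gao, Wright and Leyton-Brown~\cite{GWL}; Frongillo~\cite{Fro} gives a similar example for the determinant mechanism.

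\medskip
\noindent{\bf Eliminating low-effort equilibria.} Call an agent \emph{trusted} if she plays $[(1,X)]$ whatever her incentives. Dasgupta and Ghosh observed that any chance of being compared with such an agent rules out shirking. This too can be read from~\eqref{e-product}.

\begin{theorem}
\label{t-trusted}
Suppose that for every untrusted agent $i$ and every $j\in J(i)$, the rater $r_j(i)$ is trusted with positive probability. For all large enough $\beta$, every equilibrium in which tasks are apriori equivalent and nobody inverts is the profile $[(1,X)]$.
\end{theorem}

\begin{proof}
Let $t_{ij}=E[\gamma_{i\,r_j(i)}\mathbf 1\{r_j(i)\text{ is trusted}\}]>0$, and take $\beta$ with $\beta t_{ij}>c_{ij}$ for all untrusted $i$ and all $j\in J(i)$. Let $h_{ij}$ be the coefficient of $a_{ij}$ in~\eqref{e-product}, which does not depend on the strategy of $i$. Nobody inverts, so all slopes are nonnegative and $h_{ij}\ge t_{ij}$. The utility of $i$ is
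\[
\sum_j(\beta h_{ij}a_{ij}-c_{ij}\bar e_{ij})\ \le\ \sum_j(\beta h_{ij}-c_{ij})\,a_{ij}.
\]
Unless every $a_{ij}=1$, this is less than $\sum_j(\beta h_{ij}-c_{ij})$, which she obtains by switching to $[(1,X)]$.
\end{proof}

\section{Discussion}
\label{s-disc}
Both incentive guarantees of $\M_d$ come from formula~\eqref{e-reward}. Its first term is the truthful reward multiplied by two slopes, and its second term is what an agent can earn by telling tasks apart without evaluating them. The conditions on the assignment and apriori equivalence are two ways of making the second term disappear.

The two variants of the model mentioned in~\cite{DG} need no new argument. If effort ranges over $[0,1]$, with proficiency and cost linear in it, the definitions and proofs apply word for word. If agent $i$ has proficiencies $p_i^H$ and $p_i^L$ on the two types, replace $2p_i-1$ by $p_i^H+p_i^L-1$, assumed positive. The truthful mean becomes $p_i^H\ph+(1-p_i^L)\pl$, and condition (ii) is imposed on both proficiencies.

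The proof does depend on two features of the model. The first is that evaluations are binary: with three or more values a reporting rule has no single slope, and the methods of~\cite{SAFP,KS,Kong} are the appropriate ones. The second is that each report depends only on the evaluation of its own task. An agent who looks at all her evaluations before reporting, as in~\cite{Fro}, can create covariance in the penalty term as well, and formula~\eqref{e-reward} would need further terms to account for it.

\begin{thebibliography}{9}

\bibitem{DG}
A.~Dasgupta and A.~Ghosh.
Crowdsourced judgement elicitation with endogenous proficiency.
In \emph{Proc.\ WWW}, 2013. arXiv:1303.0799.

\bibitem{Fro}
R.~Frongillo.
Joint-task truthfulness of the DMI mechanism.
arXiv:2606.19618, 2026.

\bibitem{GWL}
A.~Gao, J.~R. Wright, and K.~Leyton-Brown.
Incentivizing evaluation via limited access to ground truth: Peer-prediction makes things worse.
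arXiv:1606.07042, 2016.

\bibitem{Kong}
Y.~Kong.
Dominantly truthful multi-task peer prediction with a constant number of tasks.
In \emph{Proc.\ SODA}, 2020. arXiv:1911.00272.

\bibitem{KS}
Y.~Kong and G.~Schoenebeck.
An information theoretic framework for designing information elicitation mechanisms that reward truth-telling.
\emph{ACM Transactions on Economics and Computation}, 7(1), 2019. arXiv:1605.01021.

\bibitem{LG}
Y.~Liu and H.~Guo.
Peer loss functions: Learning from noisy labels without knowing noise rates.
In \emph{Proc.\ ICML}, 2020. arXiv:1910.03231.

\bibitem{PSNK}
F.~Parisi, F.~Strino, B.~Nadler, and Y.~Kluger.
Ranking and combining multiple predictors without labeled data.
\emph{Proceedings of the National Academy of Sciences}, 111(4), 2014. arXiv:1303.3257.

\bibitem{SAFP}
V.~Shnayder, A.~Agarwal, R.~Frongillo, and D.~C. Parkes.
Informed truthfulness in multi-task peer prediction.
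In \emph{Proc.\ EC}, 2016. Extended version, arXiv:1603.03151.

\end{thebibliography}

\end{document}
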